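\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\title[Model companions for group actions]{Existence and non-existence of model companions for group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\mbF{\mathbb{F}}
\def\mbR{\mathbb{R}}
\def\mbT{\mathbb{T}}
\def\mbZ{\mathbb{Z}}
\def\mbE{\mathbb{E}}
\def\mcL{\mathcal{L}}
\def\mcU{\mathcal{U}}
\def\mcW{\mathcal{W}}
\def\mcX{\mathcal{X}}
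\def\mcY{\mathcal{Y}}
\def\mcZ{\mathcal{Z}}
\def\PMP{\mathrm{PMP}}
\def\APA{\mathrm{APA}}
\def\SL{\mathrm{SL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\newcommand{\inv}{^{-1}}

\begin{document}

\begin{abstract}
We study when the existentially closed actions of a countable group on the models of a metric theory $T$ form an elementary class. We prove that they do for free groups whenever $T$ is model complete, $\aleph_0$-categorical and $\aleph_0$-stable, and for all approximately treeable groups if in addition the types of $T$ can be averaged. This extends theorems of Berenstein--Henson--Ibarluc\'ia and of Goldbring--Seward--Tucker-Drob, and applies to non-singular actions.

We also give the first groups whose probability measure-preserving actions have no model companion. They include $\SL_3(\mbZ)$ and every group containing a direct product of two non-amenable groups.
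\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A structure is \emph{existentially closed (e.c.)} in a given class if every finite configuration that occurs in one of its extensions occurs already in the structure itself; in continuous logic one allows an arbitrarily small error. Such structures exist in any inductive class. They become accessible to the methods of model theory when they can be axiomatized, and their common theory is then the \emph{model companion} of the class. In this paper we ask whether this happens for the theory $T_\Gamma$ of actions of a countable group $\Gamma$ on the models of a metric theory $T$. The motivating example is the theory $\PMP_\Gamma$ of probability measure-preserving (\emph{pmp}) systems, seen as actions on measure algebras.

For amenable $\Gamma$, the model companion of $\PMP_\Gamma$ comes from Rokhlin's Lemma. Berenstein, Henson and Ibarluc\'ia \cite{BHI} obtained one for free groups. They deduced it from a general theorem: $T_{\mbF_k}$ has a model completion if $T$ is model complete, $\aleph_0$-categorical and superstable, and satisfies two further conditions. The first, \emph{exactness}, says that categoricity survives the naming of a finite tuple. The second, \emph{continuous symmetry} of independence, makes the distance to a non-forking extension definable. Hilbert spaces fail the second condition and $L^p$ lattices fail the first, and \cite[Question~1.4]{BHI} asks whether both can be dropped.

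Later work enlarged the class of groups for particular theories. Goldbring, Seward and Tucker-Drob \cite{GST} showed that $\PMP_\Gamma$ has a model companion for every \emph{approximately treeable} group, a class containing the amenable, the treeable and the limit groups. Scielzo \cite{Sci1,Sci2} treated actions of amenable groups on $L^p$ lattices, which correspond to non-singular actions. He asked about non-amenable groups, the case of $\mbF_2$ being open.

Our first result is a common extension of these existence theorems. We call a theory \emph{convex} if its types can be averaged in a coherent way (Definition~\ref{d:convex}). Probability algebras, Hilbert spaces, $L^p$ lattices and randomizations are convex.

\begin{theorem}[See Theorem~\ref{t:main}]\label{t:intro-main}
Let $T$ be a model complete, $\aleph_0$-categorical, $\aleph_0$-stable metric theory and let $\Gamma$ be a countable group. Then $T_\Gamma$ has a model completion in each of the following cases:
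\begin{enumerate}
\item $\Gamma$ is free;
\item $\Gamma$ is approximately treeable and $T$ is convex.
\end{enumerate}
\end{theorem}

An exact, $\aleph_0$-categorical, superstable theory is $\aleph_0$-stable (Lemma~\ref{l:exact}), so the first case strictly contains the general theorem of \cite{BHI}. The second contains the existence theorem of \cite{GST}, and answers Scielzo's question for all approximately treeable groups. We do not write down axioms. Instead we show, by a Baire category argument, that non-forking extensions depend continuously on the position of their base, and deduce that e.c.\ actions are closed under ultraproducts. The use of invariant random forests in the second case is taken from \cite{GST}.

Theorem~\ref{t:intro-main} answers \cite[Question~1.4]{BHI} for $\aleph_0$-stable theories. That question was posed for superstable theories. For classical $\aleph_0$-categorical theories the two notions agree, but we have not been able to decide the following.

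\begin{question}
Is every $\aleph_0$-categorical, superstable metric theory $\aleph_0$-stable?
\end{question}

One may wonder whether any hypothesis on the group is needed in the convex case. For Hilbert spaces none is \cite{Ber}. For probability algebras this is the motivating problem of \cite{GST}, where it is pointed out that no group was known for which the model companion fails to exist; the problem is also recorded as open in \cite{Iba}. Our second result provides such groups.

\begin{theorem}[See Theorems~\ref{t:relT} and~\ref{t:products}]\label{t:intro-neg}
The theory $\PMP_\Gamma$ has no model companion in each of the following cases:
\begin{enumerate}
\item there are subgroups $\Delta\leq\Lambda\leq\Gamma$ such that $(\Lambda,\Delta)$ has relative Property~(T) and the restriction map $H^2(\Lambda,\mbR)\to H^2(\Delta,\mbR)$ is non-zero;
\item $\Gamma$ contains a direct product of two non-amenable groups.
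\end{enumerate}
\end{theorem}

Thus the model companion exists for $\mbF_2\times\mbZ$ but not for $\mbF_2\times\mbF_2$, and for $\SL_2(\mbZ)$ but not for $\SL_3(\mbZ)$.

Both cases rest on the observation that, if the model companion exists, small $2$-cocycles have small measurable primitives. This is close to the \emph{definable cocycle property} of \cite{GST}. In the first case we then follow the strategy by which Ioana, Spaas and Wiersma \cite{ISW} refuted lifting properties of group C$^*$-algebras. Relative Property~(T) is of no help for $\mbF_2\times\mbF_2$, and there we use cocycles with values in a torus on which both factors act hyperbolically. The local lifting property for $C^*(\mbF_2\times\mbF_2)$ was refuted very recently \cite{Roy,Ioa2,Ma}; our argument does not use those results.

In the last section we answer \cite[Question~1.6]{BHI} in the negative.

\begin{theorem}[See Theorem~\ref{t:approx}]
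For $2\leq k<\omega$ there are separable e.c.\ pmp $\mbF_k$-systems that are not approximately isomorphic.
\end{theorem}

We use continuous logic and basic stability theory as presented in \cite{BBHU} and \cite{BU}. The last three sections need little model theory beyond ultraproducts.

\noindent\hrulefill

\section{Continuity of non-forking extensions}\label{s:continuity}

In this section and the next, $\mcL$ is a countable, one-sorted metric language and $T$ is a complete, model complete, $\aleph_0$-categorical, stable $\mcL$-theory. We write $M$ for its separable model and $G$ for the Polish group $\Aut(M)$. Finite tuples carry the maximum distance. Types are always $\mcL$-types, and algebraic closures include imaginaries.

We use two standard consequences of $\aleph_0$-categoricity \cite[\S12]{BBHU}. The logic and metric topologies agree on $S_n(T)$, and
\begin{equation}\label{e:homog}
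d(\tp(a),\tp(a'))=\inf_{g\in G}d(ga,a')\qquad(a,a'\in M^n).
\end{equation}
In particular, every embedding $M\to M$ is a pointwise limit of automorphisms.

Over a model $N$, the distance between two types is the least distance between realizations in an elementary extension. By compactness, it is lower semicontinuous for the logic topology of $S_n(N)$. The theory is \emph{$\aleph_0$-stable} if the metric spaces $(S_n(M),d)$ are separable.

Given an embedding $j\colon N\to N'$ of models and a type $p$ over $N$, let $j_*p$ be the unique non-forking extension of $j(p)$ to $N'$. This operation commutes with restriction of variables, and $(kj)_*=k_*j_*$. Suppose $N=M$, and let $m$ be a dense sequence in $M$. By definability of types, for each formula $\varphi(y,z)$ there is a definable predicate $\psi$, depending on $p$ but not on $j$, such that
\begin{equation}\label{e:def}
\varphi(y,c)^{j_*p}=\psi(c,jm)\qquad\text{for all $c$ in $N'$.}
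\end{equation}

\begin{prop}\label{p:continuity}
Suppose $T$ is $\aleph_0$-stable. For every $p\in S_n(M)$ and $\epsilon>0$ there are a finite tuple $a$ in $M$ and $\delta>0$ such that, for every $N\models T$ and all embeddings $j,k\colon M\to N$,
\[
d(ja,ka)<\delta\quad\Longrightarrow\quad d(j_*p,k_*p)\leq\epsilon.
\]
\end{prop}
\begin{proof}
The group $G$ acts isometrically on $S_n(M)$, and $g\mapsto gp$ is continuous for the logic topology. By lower semicontinuity, the set
\[
C=\{g\in G:d(gp,p)\leq\epsilon/2\}
\]
is closed. Since the orbit $Gp$ is separable, countably many left translates of $C$ cover $G$. By Baire's Theorem $C$ has non-empty interior, so $C\inv C$ contains a set of the form $\{g:d(ga,a)<\delta\}$. Elements of $C\inv C$ move $p$ by at most $\epsilon$. This proves the implication for $j,k\in G$.

Next let $j,k\colon M\to M$ be embeddings with $d(ja,ka)<\delta$, and choose $g_i,h_i\in G$ converging pointwise to $j,k$. By \eqref{e:def}, we have $g_ip\to j_*p$ and $h_ip\to k_*p$ in the logic topology. As $d(g_ip,h_ip)\leq\epsilon$ for large $i$, lower semicontinuity gives $d(j_*p,k_*p)\leq\epsilon$.

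Finally, let $N$ be arbitrary. If $d(j_*p,k_*p)>\epsilon$, then by compactness the same holds for the restrictions of these types to some finite set. Hence it holds over a separable elementary substructure of $N$ containing $j(M)\cup k(M)$. That substructure is isomorphic to $M$, so the previous case applies.
\end{proof}

\begin{rem}
Convergence of canonical bases does not in general imply metric convergence of types. Theories in which it does are called \emph{strongly finitely based} in \cite{BBH}, where it is shown that $L^p$ lattices are not of this kind. Proposition~\ref{p:continuity} avoids this difficulty because it only compares conjugates of a single type.
\end{rem}

\begin{lem}\label{l:lifting}
Let $M\preceq\prod_\mcU N_i$, where $N_i\models T$. Let $a$ be a finite tuple in $M$, represented by $(a_i)$, and let $\delta>0$. Then for $\mcU$-almost every $i$ there is an embedding $j\colon M\to N_i$ with $d(ja,a_i)<\delta$.
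\end{lem}
\begin{proof}
The types $\tp(a_i)$ converge to $\tp(a)$ along $\mcU$ in the logic topology, hence in the metric. Apply \eqref{e:homog} in a separable elementary substructure of $N_i$ containing $a_i$.
\end{proof}

We close the section by comparing our hypothesis with those of \cite{BHI}.

\begin{lem}\label{l:exact}
If $T$ is exact and superstable, then it is $\aleph_0$-stable.
\end{lem}
\begin{proof}
Let $D\subseteq M$ be countable and dense. By superstability, the types over $M$ that do not fork over some finite $A\subseteq D$ are metrically dense in $S_n(M)$. By exactness, the theory remains $\aleph_0$-categorical after naming $\acl(A)$ (see \cite[\S2]{BHI}), so $S_n(\acl(A))$ is metrically separable. Non-forking extension from $\acl(A)$ to $M$ does not increase distances, since a pair of realizations can be taken independent from $M$ over $A$. Thus $S_n(M)$ is separable.
\end{proof}

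\noindent\hrulefill

\section{Existentially closed $\Gamma$-actions}\label{s:main}

Let $\Gamma$ be a countable group. We add to $\mcL$ a function symbol for each element of $\Gamma$, and let $T_\Gamma$ be the theory of actions of $\Gamma$ by automorphisms on models of $T$. It is inductive, so it has a model companion exactly when its e.c.\ models form an elementary class. If $T_\Gamma$ has the amalgamation property, the companion is a model completion.

The following definition isolates a feature of the type spaces of affine logic \cite{BIT}.

\begin{defin}\label{d:convex}
The theory $T$ is \emph{convex} if there are sets $\Phi_n$ of $n$-ary definable predicates such that:
\begin{enumerate}
\item if $\varphi\in\Phi_m$ and $i_1,\dots,i_m\leq n$, then $\varphi(x_{i_1},\dots,x_{i_m})\in\Phi_n$;
\item the evaluation map $S_n(T)\to\mbR^{\Phi_n}$ is injective and has convex image.
\end{enumerate}
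\end{defin}

Suppose $T$ is convex, and write $\Phi=\bigcup_n\Phi_n$. Let $(p_\omega)$ be a family of types over a set $A$, in a possibly infinite tuple of variables $y$, indexed by a probability space. Assume that the value of each formula is measurable in $\omega$. Then there is a unique type $\bar p$ over $A$, the \emph{average} of the family, such that
\[
\varphi(y,a)^{\bar p}=\int\varphi(y,a)^{p_\omega}\,d\omega\qquad(\varphi\in\Phi,\ a\text{ in }A).
\]
Indeed, for finitely many variables and parameters the integrals define a point of the compact convex image of $S_n(T)$. The resulting types are compatible with one another and with $\tp(A)$, by (1) and injectivity. Averaging commutes with elementary maps of the parameters and with permutations of the variables.

The next lemma was known for randomizations \cite{BY}.

\begin{lem}\label{l:stationary}
If $T$ is convex, every type over every set is stationary.
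\end{lem}
\begin{proof}
Let $p$ be a type over $A$. The automorphisms of the monster model over $A$ permute the global non-forking extensions of $p$ transitively. They do so through a continuous action of the compact group $\Aut(\acl(A)/A)$. Averaging the orbit against Haar measure gives an $A$-invariant global extension of $p$. Such a type does not fork over $A$. It is therefore a fixed point of a transitive action, and hence the only non-forking extension.
\end{proof}

\begin{lem}\label{l:extension}
Suppose that $\Gamma$ is free or $T$ is convex.
\begin{enumerate}
\item Every action of $\Gamma$ by elementary permutations on a subset $A$ of a model of $T$ extends to an action on a model of $T$.
\item The theory $T_\Gamma$ has the amalgamation property.
\item Elementary substructures of e.c.\ models of $T_\Gamma$ are e.c.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\Gamma$ is free, extend each generator to an automorphism of a sufficiently homogeneous model. If $T$ is convex, let $n$ enumerate a model $N\supseteq A$. Choose an $A$-independent family $(n_\gamma)_{\gamma\in\Gamma}$ with $n_\gamma\models\gamma\tp(n/A)$ and $n_1=n$. By Lemma~\ref{l:stationary}, for each $g\in\Gamma$ the map acting as $g$ on $A$ and sending $n_\gamma$ to $n_{g\gamma}$ is elementary. This extends the action to a set $A_1\supseteq N$. Iterating, we get a chain $A\subseteq N\subseteq A_1\subseteq N_1\subseteq\cdots$, and $\Gamma$ acts on the completion of its union, which is a model.

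(2) As in \cite{Las}, place two extensions $N_1,N_2$ of $N\models T_\Gamma$ independently over $N$. Types over $N$ are stationary, so $\Gamma$ acts on $N_1\cup N_2$ by elementary maps. Now apply (1).

(3) Let $N\preceq N_1$ with $N_1$ e.c., and let $N\subseteq N_2$. After amalgamating, an existential condition over $N$ satisfied in $N_2$ is approximately satisfied in $N_1$, and hence in $N$.
\end{proof}

A \emph{directed forest} on $\Gamma$ is an acyclic graph with vertex set $\Gamma$ and one orientation chosen for each edge. We see it as a subset of $\Gamma\times\Gamma$, and let $\Gamma$ act on forests by left translation. Following \cite{GST}, the group is \emph{approximately treeable} if for every finite $E\subseteq\Gamma$ and $\eta>0$ there is an invariant Borel probability measure on directed forests under which $E$ lies in a single component with probability greater than $1-\eta$.

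\begin{assumption}\label{a:main}
For the rest of this section, $T$ is model complete, $\aleph_0$-categorical and $\aleph_0$-stable. Moreover, either $\Gamma$ is free, or $\Gamma$ is approximately treeable and $T$ is convex.
\end{assumption}

Let $N\models T_\Gamma$. The group $\Gamma$ acts on types over $N$ in variables $(y_\gamma)_{\gamma\in\Gamma}$: an element $g$ acts on the parameters and renames $y_\gamma$ as $y_{g\gamma}$. If $(c_\gamma)$ realizes an invariant type, then $gc_\gamma=c_{g\gamma}$ extends the action on $N$ by elementary maps. By Lemma~\ref{l:extension}, every invariant type is thus of the form $\tp((\gamma c)_{\gamma\in\Gamma}/N)$ for a tuple $c$ in some model of $T_\Gamma$ extending $N$.

Forests give a way of producing such types. Let $P\succeq N$ be a model of $T$, let $b$ be a finite tuple in $P$, and suppose that each $s\in\Gamma$ has been extended from $N$ to some $\hat s\in\Aut(P)$. No relations between the $\hat s$ are assumed. A \emph{frame} for a directed forest $F$ is a map $u\colon\Gamma\to\Aut(P)$ such that $u(\gamma)$ extends $\gamma$ and
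\[
u(\alpha s)=u(\alpha)\hat s\qquad\text{whenever }(\alpha,\alpha s)\in F.
\]
Frames exist because $F$ is acyclic. If $u,u'$ are two frames, then $u'(\gamma)u(\gamma)\inv$ fixes $N$ pointwise and is constant on each component $C$. Hence $\tp((u(\gamma)b)_{\gamma\in C}/N)$ does not depend on the frame. Let $p_F$ be the unique type over $N$ in the variables $(y_\gamma)_{\gamma\in\Gamma}$ which has these restrictions and makes the components independent over $N$.

\begin{lem}\label{l:forest}
The map $F\mapsto p_F$ is equivariant, and the value of each formula at $p_F$ is a Borel function of $F$.
\end{lem}
\begin{proof}
If $u$ is a frame for $F$, then $\gamma\mapsto\hat g\,u(g\inv\gamma)$ is a frame for $gF$. This gives equivariance. The restriction of $p_F$ to finitely many coordinates depends only on the union of the paths of $F$ joining them. That finite directed graph is a Borel function of $F$ with countably many values.
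\end{proof}

\begin{prop}\label{p:ultraproducts}
Every ultraproduct of e.c.\ models of $T_\Gamma$ is e.c.
\end{prop}
\begin{proof}
Let $N=\prod_\mcU N_i$ with each $N_i$ e.c., and let $N\subseteq N'\models T_\Gamma$. Fix finite tuples $a$ in $N$ and $b$ in $N'$, a finite set $E\subseteq\Gamma$ containing $1$, a quantifier-free $\mcL$-formula $\chi$ and $\epsilon>0$. Let $(a_i)$ represent $a$, and put
\[
r=\tp\big(a,(\gamma b)_{\gamma\in E}\big),\qquad O=\{r':|\chi^{r'}-\chi^r|<\epsilon\}.
\]
Modulo $T_\Gamma$, every quantifier-free formula is a quantifier-free $\mcL$-formula in translates of its variables. So it suffices to find, for $\mcU$-almost every $i$, a tuple $c$ in $N_i$ with
\begin{equation}\label{e:goal}
\tp\big(a_i,(\gamma c)_{\gamma\in E}\big)\in O.
\end{equation}
As $N_i$ is e.c., it is enough to find $c$ in an extension of $N_i$.

We first fix some constants. In the free case, choose $\delta>0$ so that all types within distance $\delta$ of $r$ lie in $O$. Let $\eta=1/2$, and let $\nu$ be the point mass at the directed Cayley tree. In the convex case, choose $\delta,\eta>0$ so that $O$ contains the average of any family of types lying within $\delta$ of $r$ with probability greater than $1-\eta$. This is possible because the predicates in $\Phi$ are bounded and uniformly continuous, and induce the logic topology. Let $\nu$ witness approximate treeability for $E$ and $\eta$.

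In either case there is a finite set $R\supseteq E$ such that, with $\nu$-probability greater than $1-\eta$, every element of $E$ is joined to $1$ by a path of the forest lying in $R$. Call such forests \emph{good}, and let $D=R\inv R$.

Choose a separable $\Gamma$-invariant elementary substructure of $N$ containing $a$, and identify it with $M$. Let $q=\tp((\gamma b)_{\gamma\in\Gamma}/M)$, and let $q_D$ be its restriction to the coordinates in $D$. Proposition~\ref{p:continuity}, applied to $q_D$ and $\delta/|R|$, gives a tuple $a'$ and $\delta'>0$. If $(a_i')$ represents $a'$, then $(sa_i')$ represents $sa'$. We apply Lemma~\ref{l:lifting} to the tuple $(a,(sa')_{s\in D})$, with error $\min(\delta,\delta'/2)$. For $\mcU$-almost every $i$ we obtain an $\mcL$-embedding $j\colon M\to N_i$ such that
\[
d(ja,a_i)<\delta\qquad\text{and}\qquad d(sja',jsa')<\delta'\quad(s\in D).
\]
Fix such $i$ and $j$. Then $d((sj)_*q_D,(js)_*q_D)\leq\delta/|R|$ for all $s\in D$.

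Let $P\succeq N_i$ be a sufficiently saturated and homogeneous model of $T$, and let $(b_\gamma)_{\gamma\in\Gamma}$ realize $j_*q$ in $P$. The tuple $(b_{s\gamma})_{\gamma\in D}$ realizes $(js)_*q_D$. On the other hand, the automorphisms of $P$ extending $s\colon N_i\to N_i$ send $(b_\gamma)_{\gamma\in D}$ to precisely the realizations of $(sj)_*q_D$. We may therefore choose the extensions $\hat s$ so that
\begin{equation}\label{e:hats}
d(\hat sb_\gamma,b_{s\gamma})\leq\delta/|R|\qquad(s,\gamma\in D).
\end{equation}
For $s\notin D$ we choose $\hat s$ arbitrarily. Let $p_F$ be the types over $N_i$ associated with these extensions and the tuple $b_1$.

Suppose $F$ is good, let $u$ be a frame with $u(1)$ the identity, and let $\gamma\in E$. If $(\alpha,\beta)\in F$ has both ends in $R$, then $s=\alpha\inv\beta$ and $\beta\inv\gamma$ belong to $D$, so \eqref{e:hats} gives
\[
d\big(u(\beta)b_{\beta\inv\gamma},\,u(\alpha)b_{\alpha\inv\gamma}\big)
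=d\big(\hat sb_{\beta\inv\gamma},\,b_{s\beta\inv\gamma}\big)\leq\delta/|R|.
\]
Summing along the path from $1$ to $\gamma$, we get $d(u(\gamma)b_1,b_\gamma)\leq\delta$. Since $(ja,(b_\gamma)_{\gamma\in E})$ realizes $r$, the type that $p_F$ assigns to $(a_i,(y_\gamma)_{\gamma\in E})$ lies within $\delta$ of $r$.

Finally, let $p$ be the $\nu$-average of the types $p_F$; in the free case this just means the type attached to the Cayley tree. By Lemma~\ref{l:forest}, $p$ is well defined and invariant. Hence $p=\tp((\gamma c)_{\gamma\in\Gamma}/N_i)$ for some $c$ in an extension of $N_i$. By the choice of $\delta$ and $\eta$, this tuple satisfies \eqref{e:goal}.
\end{proof}

We can now conclude, under Assumption~\ref{a:main}:

\begin{theorem}\label{t:main}
The theory $T_\Gamma$ has a model completion $T_\Gamma^*$.
\end{theorem}
\begin{proof}
By Proposition~\ref{p:ultraproducts} and Lemma~\ref{l:extension}, the class of e.c.\ models is closed under ultraproducts and elementary substructures. It is therefore elementary \cite[Prop.~5.14]{BBHU}. Amalgamation was proved in Lemma~\ref{l:extension}.
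\end{proof}

\begin{cor}\label{c:qe}
If $T$ is convex and has quantifier elimination, then $T_\Gamma^*$ is complete, has quantifier elimination and is stable.
\end{cor}
\begin{proof}
By quantifier elimination for $T$ and Lemma~\ref{l:stationary}, the proof of Lemma~\ref{l:extension}(2) amalgamates models of $T_\Gamma$ over any common substructure, and also over the empty set. Together with model completeness, this gives quantifier elimination and completeness. Quantifier-free formulas are $\mcL$-formulas in translates of the variables, so they are stable.
\end{proof}

\noindent\hrulefill

\section{Convex theories and non-singular actions}\label{s:examples}

Each of the following theories is $\aleph_0$-categorical and $\aleph_0$-stable, and has quantifier elimination; see \cite[\S\S15--17]{BBHU} and \cite{BK}. Banach structures are identified with their unit balls. In each case the set $\Phi$ that we indicate separates types by quantifier elimination. By compactness, convexity only requires a midpoint for any two types.

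\begin{examples}\
\begin{enumerate}
\item For the theory $\APA$ of atomless probability algebras, let $\Phi$ consist of the measures of Boolean terms. Given tuples in $(X,\mu)$ and $(X',\mu')$, their union in $(X\sqcup X',\frac12\mu+\frac12\mu')$ realizes the midpoint of their types.
\item For infinite-dimensional Hilbert spaces, take the inner products. The midpoint of $\tp(a)$ and $\tp(a')$ is realized by $(a\oplus a')/\sqrt2$.
\item For atomless $L^p$ lattices, $1\leq p<\infty$, take the predicates $\|t(x)\|^p$, where $t$ is a vector lattice term. Midpoints are obtained by gluing functions on $(X\sqcup X',\frac12\mu+\frac12\mu')$.
\item For the randomization of a classical $\aleph_0$-categorical, $\aleph_0$-stable theory, take the probabilities of classical formulas. Midpoints are obtained as in (1).
\end{enumerate}
\end{examples}

Theorem~\ref{t:main} and Corollary~\ref{c:qe} apply to all of these. The first example recovers the theorem of \cite{GST}. The last two give the following.

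\begin{theorem}
Let $\Gamma$ be approximately treeable. The theory of $\Gamma$-actions on atomless $L^p$ lattices has a model completion, which is complete, stable and has quantifier elimination. The same holds for $\Gamma$-actions on the models of the randomization of any classical $\aleph_0$-categorical, $\aleph_0$-stable theory.
\end{theorem}

The automorphisms of the lattice $L^p[0,1]$ are those induced by non-singular transformations, so the first statement concerns non-singular actions. It was known for amenable groups \cite{Sci2}. For randomizations, the model completion was known for free groups \cite{BHI}.

\noindent\hrulefill

\section{An obstruction from second cohomology}\label{s:obstruction}

From now on we consider only pmp systems. The theories $\PMP_\Gamma$ and $\APA_\Gamma$ have the same e.c.\ models. We write factors as inclusions of measure algebras, and realize separable systems as actions on standard probability spaces.

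Say that $\Lambda$ is an \emph{orbit subgroup} of $\Gamma$ if the two groups have free pmp actions on a common standard space $Z$ with $\Lambda z\subseteq\Gamma z$ almost everywhere. Every subgroup is an orbit subgroup. Let $\mcZ$ be the $\Gamma$-system on $Z$. Any $\Gamma$-system $\mcX\supseteq\mcZ$ becomes a $\Lambda$-system $\mcX|\Lambda$ by setting
\[
\lambda a=\bigcup_{\gamma\in\Gamma}\gamma\big(a\cap\{z:\lambda z=\gamma z\}\big).
\]
The union converges uniformly in $a$ and $\mcX$. Hence the construction commutes with ultraproducts, and if $\mcX$ is e.c.\ in $\mcX'$ then $\mcX|\Lambda$ is e.c.\ in $\mcX'|\Lambda$.

The first part of the next lemma is a relative form of Epstein's co-induction \cite{Eps}.

\begin{lem}\label{l:coinduction}
Let $\mcX\supseteq\mcZ$ be a $\Gamma$-system.
\begin{enumerate}
\item If $\mcY\supseteq\mcX|\Lambda$ is a separable $\Lambda$-system, there is a $\Gamma$-system $\mcX'\supseteq\mcX$ such that $\mcY$ embeds into $\mcX'|\Lambda$ over $\mcX$.
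\item If $\mcX$ is e.c., then so is $\mcX|\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $(\nu_x)$ be the disintegration of the factor map $Y\to X$. Let $X'$ be the standard Borel space of pairs $(x,\sigma)$, where $\sigma\colon\Gamma x\to Y$ is a $\Lambda$-equivariant section of this map, and put $\gamma(x,\sigma)=(\gamma x,\sigma)$. Given $x$, we choose $\sigma$ at random, independently on each $\Lambda$-orbit in $\Gamma x$: pick a point $x'$ of that orbit, sample $\sigma(x')$ from $\nu_{x'}$, and extend by equivariance, using freeness. Since the disintegration is $\Lambda$-equivariant, the law of $\sigma$ does not depend on the points picked. It thus depends only on the set $\Gamma x$, so the resulting measure on $X'$ is $\Gamma$-invariant. The map $(x,\sigma)\mapsto\sigma(x)$ is the required $\Lambda$-factor map.

(2) Let $a$ be a finite tuple in $\mcX$, and $b$ one in an extension of $\mcX|\Lambda$. Take a separable $\mcX_0\preceq\mcX$ containing $\mcZ$ and $a$. It is e.c.\ by Lemma~\ref{l:extension}. By (1), $\mcX_0|\Lambda$ is e.c.\ in the $\Lambda$-system generated by $\mcX_0$ and $b$, which suffices.
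\end{proof}

Let $\Lambda$ act by automorphisms on a compact metrizable abelian group $K$. For a $\Lambda$-system $\mcY$, the group $L^0(\mcY,K)$ of $K$-valued random variables is a $\Lambda$-module under $(gf)(y)=g\cdot f(g\inv y)$. Since $K$ is compact, $L^0(\cdot,K)$ commutes with ultraproducts. A (normalized) \emph{$2$-cocycle} is a map $\omega\colon\Lambda^2\to K$ with $\omega(1,g)=\omega(g,1)=0$ and
\[
g\omega(h,k)-\omega(gh,k)+\omega(g,hk)-\omega(g,h)=0.
\]

\begin{prop}\label{p:obstruction}
Suppose $\PMP_\Gamma$ has a model companion and $\Lambda$ is an orbit subgroup of $\Gamma$. Let $\omega_n\colon\Lambda^2\to K$ be $2$-cocycles converging pointwise to $0$. Then, after passing to a subsequence, there are separable $\Lambda$-systems $\mcY_n$ and maps $\theta_n\colon\Lambda\to L^0(\mcY_n,K)$ such that
\begin{equation}\label{e:primitive}
\theta_n(g)+g\theta_n(h)-\theta_n(gh)=\omega_n(g,h)\qquad(g,h\in\Lambda),
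\end{equation}
and $\theta_n(g)\to0$ in measure for every $g\in\Lambda$.
\end{prop}
\begin{proof}
We first solve \eqref{e:primitive} with no control on the size. Let $X_n=\{x\in K^\Lambda:x(1)=0\}$, with Haar measure, and define
\[
(g\inv x)(h)=g\inv\big(x(gh)-x(g)+\omega_n(g,h)\big).
\]
The cocycle identity says that this is an action. It is affine, hence measure-preserving. The coordinate functions $\eta_n(g)\colon x\mapsto x(g)$ satisfy \eqref{e:primitive}.

Apply Lemma~\ref{l:coinduction}(1) to the extension $X_n\times Z\to Z$, and enlarge the result to an e.c.\ system. We obtain e.c.\ $\Gamma$-systems $\mcW_n\supseteq\mcZ$ such that $X_n$ is a factor of $\mcW_n|\Lambda$. Let $\mcW=\prod_\mcU\mcW_n$, with $\mcU$ non-principal. Since the model companion exists, $\mcW$ is e.c., and hence so is $\mcW|\Lambda$.

As $\omega_n\to0$, the $\eta_n$ define a map $\eta\colon\Lambda\to L^0(\mcW,K)$ with $\eta(gh)=\eta(g)+g\eta(h)$. Realize a separable elementary subsystem of $\mcW|\Lambda$ containing $\eta$ on a space $Y$. The formula
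\[
g(y,\xi)=\big(gy,\ g\xi-\eta(g)(gy)\big)
\]
defines a pmp extension $Y\times K$, in which $f(y,\xi)=\xi$ satisfies $gf-f=\eta(g)$. We approximate these random variables by simple functions and use existential closedness. For any finite $E\subseteq\Lambda$ and $\epsilon>0$, we find $f\in L^0(\mcW,K)$ such that $gf-f$ is within $\epsilon$ of $\eta(g)$ in measure for all $g\in E$. Represent $f$ by $(f_n)$, and put
\[
\theta_n(g)=\eta_n(g)-(gf_n-f_n).
\]
Then $\theta_n$ satisfies \eqref{e:primitive}, and for $\mcU$-almost every $n$ it is within $2\epsilon$ of $0$ on $E$. We conclude by diagonalizing over $E$ and $\epsilon$, and letting $\mcY_n$ be the $\Lambda$-system generated by $\theta_n$.
\end{proof}

For the first application we use a lemma of Nicoara, Popa and Sasyk \cite[Lem.~1.1]{NPS}, as in \cite{ISW}. It says that if $(\Lambda,\Delta)$ has relative Property~(T), there are a finite $E\subseteq\Lambda$ and $\epsilon>0$ with the following property: if a projective unitary representation of $\Lambda$ has an $(E,\epsilon)$-invariant unit vector, then the restriction of its multiplier to $\Delta$ is a coboundary.

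\begin{theorem}\label{t:relT}
Let $\Delta\leq\Lambda\leq\Gamma$. Suppose that $(\Lambda,\Delta)$ has relative Property~(T) and that the restriction map $H^2(\Lambda,\mbR)\to H^2(\Delta,\mbR)$ is non-zero. Then $\PMP_\Gamma$ has no model companion.
\end{theorem}
\begin{proof}
Let $c$ be a normalized real $2$-cocycle on $\Lambda$ whose restriction to $\Delta$ is not a coboundary. Then $c$ takes a non-zero value on some integral $2$-cycle of $\Delta$. The circle-valued cocycles $\omega_n=\exp(ic/n)$ converge to $1$, and for large $n$ they are non-trivial on that cycle. Their restrictions to $\Delta$ are therefore not coboundaries.

Suppose the model companion exists, and let $\theta_n$ be given by Proposition~\ref{p:obstruction}, for the trivial action on the circle. By \eqref{e:primitive}, the formula $\pi_n(g)\xi=\theta_n(g)\cdot g\xi$ defines a projective representation on $L^2(\mcY_n)$ with multiplier $\omega_n$. The constant function $1$ is $(E,\epsilon)$-invariant for large $n$, a contradiction.
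\end{proof}

The theorem applies to every Kazhdan group with $H^2(\Gamma,\mbR)\neq0$. It also applies to every group containing $\Lambda=\mbZ^2\rtimes\SL_2(\mbZ)$, such as $\SL_n(\mbZ)$ for $n\geq3$. Here one takes $\Delta=\mbZ^2$ and the cocycle $c((v,A),(w,B))=\det(v,Aw)$, which is not symmetric on $\Delta$.

\noindent\hrulefill

\section{Products of non-amenable groups}\label{s:products}

In this section we show that the conclusion of Proposition~\ref{p:obstruction} fails for a product of two free groups. A small primitive with values in a torus lifts to a real primitive on most squares of the product of the Cayley trees. We will prune this set of squares to one on which hyperbolicity allows any bounded primitive to be shrunk, until it is too small to be a primitive.

We first fix the rank. Counting paths of length two gives an integer $n_0$ such that, in every graph with $v\geq n_0$ vertices and minimum degree greater than $(v-1)/48$, some two vertices have at least $48$ common neighbors. Fix an even $q\geq32n_0$. Let $\mbF$ be the free group of rank $q/2$, let $S$ be the set of its $q$ free generators and their inverses, and let $\Lambda=\mbF\times\mbF$.

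The letter $s$ will denote elements of $S$ in the first factor, and $t$ elements of $S$ in the second. The product of the Cayley trees is a contractible square complex with vertex set $\Lambda$. We write $Q(v,s,t)$ for the oriented square with successive corners $v,vs,vst,vt$.

\subsection{Pruning}

A \emph{link} is a bipartite graph whose sides are two copies of $S$, called \emph{rows} and \emph{columns}. A set $\Sigma$ of unoriented squares has a link at each vertex $v$, in which $s$ is adjacent to $t$ when $Q(v,s,t)\in\Sigma$. A \emph{reduction} of a link is one of the following operations.
\begin{enumerate}
\item[(a)] If a component is partitioned into non-empty sets $U,U'$ with at most $|U||U'|/48$ edges between them, delete those edges.
\item[(b)] If a component has at least one edge and fewer than $n_0$ vertices, delete all its edges.
\end{enumerate}
A link is \emph{reduced} if it admits no reduction.

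\begin{lem}\label{l:pruning}
Let $\Sigma_0$ be a $\Lambda$-invariant random set of squares. Suppose that the expected number of squares at the vertex $1$ which are not in $\Sigma_0$ is less than $1/2$. Then, with positive probability, $\Sigma_0$ has a subset $\Sigma$ whose links are all reduced and whose link at $1$ is the complete bipartite graph.
\end{lem}
\begin{proof}
Fix one reduction for each link that is not reduced. Obtain $\Sigma_{k+1}$ from $\Sigma_k$ by performing these reductions at all vertices simultaneously, deleting the corresponding squares. Let $\Sigma=\bigcap_k\Sigma_k$. Each link is eventually constant, so the links of $\Sigma$ are reduced.

Let $m_0$ and $m$ be the numbers of edges missing from the links of $\Sigma_0$ and $\Sigma$ at $1$. Let $c$ be the total number of edges deleted by reductions performed at $1$. Whenever a vertex deletes a square, let it send unit mass to each of the four corners. By invariance, the expected mass sent by $1$ equals the expected mass it receives, so
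\[
\mbE m-\mbE m_0\leq4\,\mbE c.
\]

We claim that $c\leq m/8$. In the final link at $1$, let $I$ be the number of isolated vertices, and $J$ the number of unordered pairs of vertices lying in different components. A reduction of type (a) permanently separates $|U||U'|$ pairs that were connected. One of type (b) deletes at most $n_0$ edges for each vertex that it isolates. Hence $c\leq J/48+n_0I$.

Clearly $I\leq2m/q$. At most $m$ separated pairs consist of a row and a column. Two separated rows miss at least $q$ edges between them, and each missing edge is counted in this way for fewer than $q$ pairs. So there are at most $m$ separated pairs of rows, and likewise of columns. Thus $J\leq3m$, and $c\leq m/16+m/16$, as claimed.

It follows that $\mbE m\leq2\,\mbE m_0<1$, so $m=0$ with positive probability.
\end{proof}

\subsection{A hyperbolic coefficient module}

Let $\beta<1<\beta\inv$ be the eigenvalues of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. For each free generator $s$ of $\mbF$, choose a conjugate $B_s\in\SL_2(\mbZ)$ of this matrix, in such a way that the $q$ left eigendirections of these matrices are distinct. Conjugating by suitable powers of a unipotent matrix achieves this. Put $B_{s\inv}=B_s\inv$. We obtain pairwise linearly independent unit row vectors $\ell_s$, for $s\in S$, with $\ell_sB_s=\beta\ell_s$. Let $V=M_2(\mbR)$, with the operator norm.

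The next lemma is an agreement test for a tensor code, similar in spirit to those used on square complexes in \cite{DELLM}.

\begin{lem}\label{l:agreement}
There is a constant $C$, depending only on the vectors $\ell_s$, with the following property. Let $H$ be a component of a reduced link, with at least one edge. Suppose we are given row vectors $a_s$ and column vectors $b_t$ in $\mbR^2$ of norm at most $\lambda$, indexed by the rows and columns of $H$, such that
\[
|a_s\ell_t^\top-\ell_sb_t|\leq\kappa\qquad\text{for every edge $(s,t)$ of $H$.}
\]
Then there is $x\in V$ with $|x|\leq C\lambda$ such that $|a_s-\ell_sx|\leq C\kappa$ and $|b_t-x\ell_t^\top|\leq C\kappa$ for all rows $s$ and columns $t$ of $H$.
\end{lem}
\begin{proof}
Suppose first that $\kappa=0$. Since the link is reduced, $H$ has at least $n_0$ vertices and minimum degree greater than $(|H|-1)/48$. So two vertices, say the rows $s$ and $s'$, have $48$ common neighbors; the case of columns is symmetric. Let $x$ be the matrix with $\ell_sx=a_s$ and $\ell_{s'}x=a_{s'}$. Let $U$ be the set of rows and columns of $H$ at which $x$ gives the prescribed vector.

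A column $t$ with two neighbors $s_1,s_2\in U$ belongs to $U$. Indeed, $\ell_{s_i}b_t=\ell_{s_i}x\ell_t^\top$ for $i=1,2$, and $\ell_{s_1},\ell_{s_2}$ are independent. The same holds for rows. Hence $|U|\geq48$, and the number of edges between $U$ and $U'=H\setminus U$ is at most $|U'|\leq|U||U'|/48$. As the link is reduced, $U'$ is empty.

Thus the image of the injective linear map $x\mapsto((\ell_sx)_s,(x\ell_t^\top)_t)$ is the kernel of the map $(a,b)\mapsto(a_s\ell_t^\top-\ell_sb_t)_{(s,t)}$, where $(s,t)$ ranges over the edges of $H$. The general case follows by projecting $(a,b)$ orthogonally onto this kernel. The constant is uniform because there are finitely many possible graphs $H$.
\end{proof}

Let $W\subseteq\mbR^{S\times S}$ be the space of all arrays of the form $(a_s\ell_t^\top-\ell_sb_t)_{s,t\in S}$. Its dimension is at most $4q<q^2$, so there is an array $w$ with
\begin{equation}\label{e:w}
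\|w\|_\infty=\operatorname{dist}_\infty(w,W)=1.
\end{equation}
Choose $r\geq1$ so that $\rho=\beta^r$ satisfies $6C\rho<1$. Let $g\mapsto A_g$ be the homomorphism $\mbF\to\SL_2(\mbZ)$ with $A_s=B_s^r$. Then
\begin{equation}\label{e:contract}
\ell_sA_s=\rho\ell_s\qquad(s\in S).
\end{equation}
We let $\Lambda$ act on $V$ by $(g,h)\cdot x=A_gxA_h^\top$. This induces an action on the torus $K=V/M_2(\mbZ)$.

Next we choose an equivariant $V$-valued cellular $2$-cochain $\Omega$, written $\Omega(Q(v,s,t))=v\cdot\Omega_{s,t}$, such that
\begin{equation}\label{e:Omega}
\ell_s\Omega_{s,t}\ell_t^\top=w_{s,t}\qquad(s,t\in S).
\end{equation}
To see that this is possible, note that $\Omega_{s,t}$ can be chosen freely when $s,t$ are free generators. The other values are determined by $\Omega_{s\inv,t}=-A_{s\inv}\Omega_{s,t}$ and $\Omega_{s,t\inv}=-\Omega_{s,t}A_{t\inv}^\top$. By \eqref{e:contract}, the four conditions \eqref{e:Omega} indexed by $(s^{\pm1},t^{\pm1})$ prescribe the four numbers $\ell_{s^{\pm1}}\Omega_{s,t}\ell_{t^{\pm1}}^\top$, and these are linear coordinates of $\Omega_{s,t}$.

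A $V$-valued $1$-cochain is an antisymmetric function $\Theta(v,v')$ on oriented edges. We call it \emph{bounded} if $\sup|v\inv\cdot\Theta(v,v')|<\infty$. Its coboundary $d\Theta$ assigns to an oriented square the sum of $\Theta$ around its boundary.

\begin{prop}\label{p:no-primitive}
Let $\Sigma$ be a set of squares whose links are all reduced and whose link at $1$ is complete, and let $\tau>0$. Then no bounded $1$-cochain $\Theta$ satisfies $d\Theta=\tau\Omega$ on $\Sigma$.
\end{prop}
\begin{proof}
Suppose $\Theta$ does. We consider only edges of squares of $\Sigma$. For such edges, put
\[
a_s(v)=\ell_s\big(v\inv\cdot\Theta(v,vs)\big),\qquad
b_t(v)=\big(v\inv\cdot\Theta(v,vt)\big)\ell_t^\top,
\]
and let $\|\Theta\|<\infty$ be the supremum of the norms of all these vectors. For $Q(v,s,t)\in\Sigma$ we have
\[
\Theta(v,vs)+\Theta(vs,vst)-\Theta(vt,vts)-\Theta(v,vt)=\tau\,v\cdot\Omega_{s,t}.
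\]
Apply $v\inv$, then multiply by $\ell_s$ on the left and $\ell_t^\top$ on the right. By \eqref{e:contract} and \eqref{e:Omega},
\[
a_s(v)\ell_t^\top+\rho\,\ell_sb_t(vs)-\rho\,a_s(vt)\ell_t^\top-\ell_sb_t(v)=\tau w_{s,t}.
\]
Therefore
\begin{equation}\label{e:corner}
\big|a_s(v)\ell_t^\top-\ell_sb_t(v)-\tau w_{s,t}\big|\leq2\rho\|\Theta\|.
\end{equation}

We apply Lemma~\ref{l:agreement} to each non-trivial component of each link, with $\lambda=\|\Theta\|$ and $\kappa=\tau+2\rho\|\Theta\|$. An edge $e$ at a vertex $v$ is a row or a column in exactly one component of the link at $v$. Let $x(v,e)$ be the matrix obtained for that component. For an edge $e$ with ends $v,v'$, define
\[
\Theta'(v,v')=\Theta(v,v')-v\cdot x(v,e)+v'\cdot x(v',e).
\]
The two sides of a square of $\Sigma$ at any of its corners lie in the same component of the link there. The corrections therefore cancel around the square, and $d\Theta'=\tau\Omega$ on $\Sigma$. By \eqref{e:contract}, the vectors attached to $\Theta'$ are
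\begin{align*}
a_s'(v)&=a_s(v)-\ell_sx(v,e)+\rho\,\ell_sx(vs,e),\\
b_t'(v)&=b_t(v)-x(v,e)\ell_t^\top+\rho\,x(vt,e)\ell_t^\top,
\end{align*}
where $e$ is the relevant edge in each line. Hence
\[
\|\Theta'\|\leq C\kappa+\rho C\lambda=C\tau+3C\rho\|\Theta\|\leq C\tau+\tfrac12\|\Theta\|.
\]

After finitely many repetitions we may assume that $\|\Theta\|\leq3C\tau$. At $v=1$, the inequality \eqref{e:corner} holds for all $s$ and $t$. It gives $\operatorname{dist}_\infty(\tau w,W)\leq6C\rho\tau<\tau$, contradicting \eqref{e:w}.
\end{proof}

\subsection{Non-existence of the model companion}

We use the theorem of Gaboriau and Lyons \cite{GL}, which says that $\mbF_2$ is an orbit subgroup of every countable non-amenable group.

\begin{theorem}\label{t:products}
If $\Gamma$ contains a direct product of two non-amenable groups, then $\PMP_\Gamma$ has no model companion.
\end{theorem}
\begin{proof}
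Let $\Delta\leq\Gamma$ be such a product. Since $\mbF\leq\mbF_2$, taking the product of two actions given by \cite{GL} shows that $\Lambda$ is an orbit subgroup of $\Delta$, on some space $Z$. By co-induction, $\Gamma$ has a free pmp action whose restriction to $\Delta$ factors onto $Z$. The action of $\Lambda$ lifts to it, so $\Lambda$ is an orbit subgroup of $\Gamma$.

Our square complex is contractible and two-dimensional, so each integral $1$-cycle $z$ bounds a unique $2$-chain. Let $\Omega[z]$ be the value of $\Omega$ on that chain. For $g\in\Lambda$ choose an edge path $p_g$ from $1$ to $g$, taking the empty path for $g=1$ and a single edge for each generator. Then
\[
\omega(g,h)=\Omega[p_g+gp_h-p_{gh}]
\]
is a $V$-valued $2$-cocycle, and $\omega(s,t)-\omega(t,s)=\Omega_{s,t}$. Let $\omega_n$ be the image of $\omega/n$ in $K$.

Suppose the model companion exists, and let $\theta_n\colon\Lambda\to L^0(\mcY_n,K)$ be given by Proposition~\ref{p:obstruction}. For each free generator $u$ of either factor, lift $\theta_n(u)$ to a function $\tilde\theta_n(u)\colon Y_n\to V$ with entries in $[-\frac12,\frac12)$. These lifts tend to $0$ in measure. For free generators $s,t$, consider
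\[
e^n_{s,t}=\tilde\theta_n(s)+s\tilde\theta_n(t)-t\tilde\theta_n(s)-\tilde\theta_n(t)-\tfrac1n\Omega_{s,t}.
\]
Subtracting the instances of \eqref{e:primitive} for $(s,t)$ and $(t,s)$ shows that $e^n_{s,t}$ takes values in $M_2(\mbZ)$. It also tends to $0$ in measure. So it vanishes outside a set whose measure tends to $0$.

For $y\in Y_n$, define a bounded $1$-cochain by
\[
\Theta^y(v,vu)=v\cdot\tilde\theta_n(u)(v\inv y)\qquad\text{for free generators $u$,}
\]
and by antisymmetry. For free generators $s,t$, the value of $d\Theta^y-\frac1n\Omega$ on $Q(v,s,t)$ is $v\cdot e^n_{s,t}(v\inv y)$. Let $\Sigma_0(y)$ be the set of squares on which this value is zero. This is an invariant random set, and for large $n$ it satisfies the hypothesis of Lemma~\ref{l:pruning}. For some $y$, we thus get a set $\Sigma\subseteq\Sigma_0(y)$ on which $\Theta^y$ contradicts Proposition~\ref{p:no-primitive}.
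\end{proof}

Together with the existence theorem, this settles the problem for some natural families of groups.

\begin{cor}\
\begin{enumerate}
\item Let $\Gamma$ be a finite direct product of approximately treeable groups. Then $\PMP_\Gamma$ has a model companion if and only if at most one factor is non-amenable.
\item The theory $\PMP_{\SL_n(\mbZ)}$ has a model companion if and only if $n\leq2$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), it remains to see that $\Gamma_0\times\Delta$ is approximately treeable when $\Gamma_0$ is and $\Delta$ is amenable. By \cite{OW}, $\Delta$ has invariant random partitions into finite classes, each with a marked root, in which a given finite set lies in one class with probability close to $1$. Take independently an invariant random forest on $\Gamma_0$. Place a copy of it on $\Gamma_0\times\{\delta\}$ for each root $\delta$, and join $(\gamma,\delta')$ to $(\gamma,\delta)$ for every other $\delta'$ in the class of $\delta$. This gives the required forests.

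For (2), the group $\SL_2(\mbZ)$ is virtually free, hence treeable, and Theorem~\ref{t:relT} applies for $n\geq3$.
\end{proof}

\begin{question}
If $\PMP_\Gamma$ has a model companion, must $\Gamma$ be approximately treeable?
\end{question}

\noindent\hrulefill

\section{Failure of approximate categoricity}\label{s:approx}

Let $2\leq k<\omega$. Two separable pmp $\mbF_k$-systems are \emph{approximately isomorphic} if they can be conjugated so that corresponding generators agree outside a set of arbitrarily small measure. By \cite[Thm.~1.5]{BHI}, the translation action on the profinite completion $(\widehat\mbF_k,\mu)$ is e.c. We distinguish it from other e.c.\ systems by adapting the rigidity arguments of Burger \cite{Bur} and Ioana \cite{Ioa1}.

\begin{theorem}\label{t:approx}
Let $\mbF_k$ act on $\mbT^2=\mbR^2/\mbZ^2$ through a surjection $g\mapsto A_g$ onto $\SL_2(\mbZ)$. No separable extension of this system is approximately isomorphic to $\widehat\mbF_k$. In particular, there are separable e.c.\ systems that are not approximately isomorphic.
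\end{theorem}
\begin{proof}
The group $\SL_2(\mbZ)$ preserves no probability measure on the real projective line. By compactness, there is $c>0$ such that every probability measure $\nu$ on it satisfies $\sup_B|\nu(A_s\inv B)-\nu(B)|\geq c$ for some generator $s$.

Suppose the statement fails. Then there are pmp transformations $g_s$ of $\widehat\mbF_k$ with $\mu\{x:g_sx\neq sx\}<c/4$, and a measure-preserving map $\pi\colon\widehat\mbF_k\to\mbT^2$ with $\pi g_s=A_s\pi$. Let $H$ be an open subgroup, and choose $x\in\widehat\mbF_k$ and $z\in H$ independently and uniformly. Let $\xi(x,z)\in[-\frac12,\frac12)^2$ be the lift of $\pi(xz)-\pi(x)$.

Given $x$, the law of $xz$ is absolutely continuous with respect to $\mu$, so $\xi\neq0$ almost surely. By continuity of translation in measure, $\xi\to0$ in probability as $H$ shrinks. Outside an event of probability less than $c/2$, we have $\xi(sx,z)=A_s\xi(x,z)$ modulo $\mbZ^2$. This is an equality in $\mbR^2$ when $\xi(x,z)$ is small. For $H$ small enough, the equality thus fails with probability less than $c$, for each $s$. Since $\xi(sx,z)$ and $\xi(x,z)$ have the same law, the law of the line $\mbR\xi$ contradicts the choice of $c$.

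The last assertion follows because every separable system has a separable e.c.\ extension.
\end{proof}

\noindent\hrulefill

\end{document}
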